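\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Six-manifolds whose periodic maps detect split primes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every number field $K$ we construct a closed simply connected $6$-manifold which, for all but finitely many primes $p$, has a homeomorphism of order $p$ if and only if $p$ splits completely in $K$. Hence the set of primes acting on a closed manifold need not be finite or cofinite, and the $p$-rank of a homeomorphism group need not stabilize as $p$ grows.
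\end{abstract}

\maketitle

\section{introduction}

Recall that the $p$-rank of symmetry $\rk_p(M)$ of a closed connected manifold $M$ is the largest $k$ such that $(\BZ/p)^k$ acts effectively on $M$ by homeomorphisms. It is bounded independently of $p$ by a theorem of Mann and Su \cite{MS63}, and its upper limit as $p\to\infty$ is called the stable rank of $M$ \cite[Section 4]{Mu23}.

Two kinds of behavior for large $p$ appear in the literature. On some manifolds almost every prime acts. This holds in the presence of a circle action, for the simply connected manifolds treated by L\"offler and Raussen \cite{LR85}, and for all simply connected $4$-manifolds by Edmonds \cite{Ed87}. It also holds for the aspherical manifolds of Cappell, Weinberger and Yan \cite{CWY13}, which have no circle action (see \cite{Mu21}). On other manifolds almost no prime acts. Puppe \cite{Pu95,Pu07} showed that this is the generic behavior for simply connected $6$-manifolds. These results leave open whether anything else can happen.

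\begin{question}\label{question}
Let $M$ be a closed connected manifold. If $\BZ/p$ acts effectively on $M$ for infinitely many primes $p$, does it do so for all but finitely many? More generally, is $\rk_p(M)$ independent of $p$ for large $p$?
\end{question}

We show that both answers are negative, already for simply connected $6$-manifolds.

\begin{thm}\label{main}
To every number field $K$ one can associate a closed simply connected smooth spin $6$-manifold $M_K$ such that the following hold.
\begin{enumerate}
\item If every prime factor of $m$ splits completely in $K$, then $\BZ/m$ acts smoothly and effectively on $M_K$.
\item Given number fields $K_1,\dots,K_r$, for all but finitely many primes $p$ we have
$$\rk_p(M_{K_1}\times\dots\times M_{K_r})=\#\{i : p \text{ splits completely in } K_i\}.$$
\end{enumerate}
\end{thm}

\begin{rem}
The upper bound in (2) applies to all continuous actions, with no assumption on their fixed sets. We do not determine the finite set of exceptional primes. Our manifolds have $b_2(M_K)=136[K:\BQ]-1$, and we have not tried to make this small.
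\end{rem}

By the Chebotarev density theorem, the primes which split completely in a Galois extension of $\BQ$ of degree $d$ have density $1/d$. Taking $r=1$ gives the following.

\begin{cor}
For every $d\geq 2$ there is a closed simply connected smooth $6$-manifold $M$ such that the primes $p$ for which $M$ has a homeomorphism of order $p$ form a set of density $1/d$. In particular, $M$ has no non-trivial continuous circle action. For example, if $p$ is large, then $M_{\BQ(\sqrt{-1})}$ has a homeomorphism of order $p$ if and only if $p\equiv 1 \pmod 4$.
\end{cor}

We obstruct actions by Puppe's method \cite{Pu78,Pu95}, which views the cohomology of a fixed set as a deformation of the cohomology of the manifold. He applied it to rings having no non-trivial deformation of negative weight, which are related to the algebras with small tangent space of Iarrobino and Emsalem \cite{IE78}. We use rings having essentially one such deformation, and we arrange for it to be a product of copies of $K$. The actions come from circle actions on other manifolds, which depend on $m$. Their cubic forms differ from that of $M_K$ by a multiple of $m$, and we remove the difference by making $m$ copies of one surgery.

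Throughout, the cohomology of a fixed set means \v{C}ech cohomology.

\section{Some calculations with cubic forms}

This section contains the algebra which obstructs actions and the two constructions which produce them. Let $k$ be a field of characteristic $0$ or greater than $5$, and let $F$ be a cubic form on a $k$-vector space $H$ of dimension $b\geq1$. The ring $P=\Sym(H)$ acts on polynomial functions on $H$ by differentiation. Let $I\subset P$ be the annihilator of $F$ and put $A=P/I$. We call $F$ \emph{non-degenerate} if $I_1=0$. In this case $A$ is a Poincar\'e duality algebra whose graded pieces have dimensions $1,b,b,1$.

Let $\CT(F)$ be the space of quartic forms annihilated by $I_2\cdot I_2$. We call $F$ \emph{almost rigid} if it is non-degenerate, $\dim\CT(F)\leq b+1$, and no non-zero quintic form has all its first derivatives in $\CT(F)$. The last two conditions say that $I_2I_2$ has codimension at most $b+1$ in $P_4$ and that $P_1I_2I_2=P_5$. Over the set of non-degenerate forms the spaces $I_2$ form a vector bundle, and these conditions are lower bounds for the ranks of two bundle maps. So almost rigidity is a Zariski open condition, and it is unaffected by field extension. For the same reason, an integral form which is almost rigid over $\BQ$ is almost rigid modulo all but finitely many primes.

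Our first example is built from the following eight linear forms on $\BC^4$:
$$\xi_l=x_l,\qquad \xi_{4+l}=\sqrt{-1}\,\Big(x_l-\tfrac12(x_1+x_2+x_3+x_4)\Big),\qquad 1\leq l\leq 4.$$
Any two of them are independent, and $\sum\xi_i^2=0$. Let $e_1,\dots,e_8$ be the standard basis of $\BC^8$, and put $S=\BC^8/\langle e_1+\dots+e_8\rangle$. For $s\in S$ we write $\beta_s$ for the quadratic form $\sum s_i\xi_i^2$ and for its associated bilinear form.

\begin{lem}\label{eight}
If $\beta_s$ vanishes on $\ker\xi_i\times\ker\xi_j$, where $i=j$ is allowed, then $s\in\langle e_i,e_j\rangle$. Moreover, $\beta_s\neq0$ for $s\neq 0$, and the cubes $\xi_i^3$ are linearly independent.
\end{lem}

\begin{proof}
Suppose first that $i=j$. The reflection $x_l\mapsto x_l-\frac12(x_1+\dots+x_4)$ interchanges $\xi_l^2$ and $-\xi_{4+l}^2$, so we may assume $i=1$. Write $s=(a_1,\dots,a_4,a_1',\dots,a_4')$. For $l\neq m$, the coefficient of $x_lx_m$ in $\beta_s$ is
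$$a_l'+a_m'-\tfrac12(a_1'+a_2'+a_3'+a_4').$$
It vanishes for $l,m\in\{2,3,4\}$, which forces all four $a_l'$ to have the same value $a'$. Then $\beta_s=\sum(a_l-a')x_l^2$, so $a_2=a_3=a_4=a'$ and $s\in\langle e_1\rangle$. Applying this to two different indices shows that $\beta_s=0$ only for $s=0$.

If $i\neq j$, a symmetric form vanishing on $\ker\xi_i\times\ker\xi_j$ has $\ker\xi_i\cap\ker\xi_j$ in its radical and has no $\xi_i\xi_j$ term. It is therefore a combination of $\xi_i^2$ and $\xi_j^2$, so $s\in\langle e_i,e_j\rangle$.

Finally, differentiating a relation $\sum c_i\xi_i^3=0$ in the direction $x$ shows that $c_i\xi_i(x)$ is independent of $i$, for every $x$. Hence all $c_i$ vanish.
\end{proof}

Let $q$ be a non-degenerate quadratic form on a complex vector space $U$ of dimension $h$. Put $V=\BC^4\otimes U$ and regard each $\xi_i$ as a map $V\to U$. Let $V_i$ be its kernel, $q_i=q\circ\xi_i$ and $q_s=\sum s_iq_i=\beta_s\otimes q$.

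\begin{prop}\label{example}
If $h\geq 32$, then the cubic form $F_0(s,v)=q_s(v)$ on $S\oplus V$ is almost rigid.
\end{prop}

\begin{proof}
The form is non-degenerate, since $q_s\neq0$ for $s\neq0$ and $\bigcap V_i=0$. Being tensor products with $q$, the forms $q_s$ and $q_s|_{V_i}$ are either zero or of rank at least $32$. The space $I_2$ contains $\Sym^2S$, the spaces $e_iV_i$, and
$$I_V=\{Q\in\Sym^2V: Qq_s=0\text{ for all } s\}.$$
Here $I_V$ has codimension $7$ in $\Sym^2V$, and the quadratic forms on $V$ annihilated by $I_V$ are exactly the $q_s$. The space $\CT(F_0)$ is graded by the bidegree in $(s,v)$. Let $\Phi$ be a bihomogeneous element of it.

\emph{Bidegree $(4,0)$.} Here $\Phi$ is annihilated by $\Sym^2S\cdot\Sym^2S$, so $\Phi=0$.

\emph{Bidegree $(3,1)$.} Using $\Sym^2S\cdot e_iV_i$ we get $\partial_{e_i}\partial_v\Phi=0$ for $v\in V_i$. If $i\neq j$ then $V=V_i+V_j$, so $\partial_{e_i}\partial_{e_j}\partial_v\Phi=0$ for all $v\in V$. The products $e_ie_j$ with $i\neq j$ span $\Sym^2S$, because $\sum e_i=0$. Hence $\Phi=0$.

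\emph{Bidegree $(2,2)$.} Using $\Sym^2S\cdot I_V$ we get $\partial_s\partial_{s'}\Phi=q_{s*s'}$ for a symmetric bilinear product $*$ on $S$. Using $e_iV_i\cdot e_jV_j$ and Lemma \ref{eight} we get $e_i*e_j\in\langle e_i,e_j\rangle$ for all $i,j$. For $i\neq j$ write $e_i*e_j=a_{ij}e_i+a_{ji}e_j$. From $\sum_je_i*e_j=0$ we obtain $\sum_{j\neq i}a_{ji}e_j\in\langle e_i\rangle$, so $a_{ji}$ depends only on $i$. Thus this part of $\CT(F_0)$ has dimension at most $8=\dim S+1$.

\emph{Bidegree $(1,3)$.} The cubic forms $\Phi_i=\partial_{e_i}\Phi$ on $V$ have sum zero. Using $e_iV_i\cdot I_V$, we can write $\partial_v\Phi_i=q_{s(v)}$ for $v\in V_i$. So the first derivatives of $\Phi_i|_{V_i}$ span a space of dimension at most $7$. Then $\Phi_i|_{V_i}$ is a polynomial in at most $7$ linear forms, and $q_{s(v)}|_{V_i}$ has rank at most $7$. It is therefore zero, and $s(v)\in\langle e_i\rangle$ by Lemma \ref{eight}. It follows that
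$$\Phi_i=\lambda_iq_i+c_i\circ\xi_i$$
for a linear form $\lambda_i$ on $V$ and a cubic form $c_i$ on $U$.

Evaluate $\sum\Phi_i=0$ at $x\otimes u$ with $q(u)=0$. This gives $\sum c_i(u)\xi_i(x)^3=0$ for all $x$, so $c_i(u)=0$. Hence $q$ divides $c_i$, and after changing $\lambda_i$ we have $\Phi_i=\lambda_iq_i$. Now differentiate $\sum\lambda_iq_i=0$ in a direction $v$. We see that $\sum\lambda_i(v)q_i$ vanishes on $\bigcap\ker\lambda_i$, so it has rank at most $16$ and is zero. Thus all $\lambda_i$ are equal, and $\Phi\in V^*F_0$.

\emph{Bidegree $(0,4)$.} Let $1,d_1,d_2,d_1,1$ be the Hilbert function of the quotient of $\Sym(V)$ by the annihilator of $\Phi$, assuming $\Phi\neq0$. The number $d_2$ is the rank of the bilinear form $(Q,Q')\mapsto QQ'\Phi$ on $\Sym^2V$. This form vanishes on $I_V\times I_V$, so $d_2\leq14=\binom52+\binom41$. Macaulay's bound for the growth of Hilbert functions, applied from degree $2$ to degree $3$, gives $d_1\leq\binom63+\binom52=30$. So $\Phi$ is a polynomial in at most $30$ linear forms, and no second derivative $Q\Phi$ is a non-zero $q_s$. For $Q\in I_V$ the form $Q\Phi$ is annihilated by $I_V$, hence is zero. Then $Q\Phi$ is annihilated by $I_V$ for every $Q\in\Sym^2V$, hence is again zero. So $\Phi=0$.

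Altogether $\dim\CT(F_0)\leq\dim S+\dim V+1$. Now let $\Psi$ be a quintic whose first derivatives lie in $\CT(F_0)$. Since only the bidegrees $(2,2)$ and $(1,3)$ occur there, $\Psi$ has bidegree $(2,3)$. All $\partial_s\Psi$ are divisible by $F_0$, so Euler's formula gives $\Psi=\lambda F_0$ with $\lambda$ of bidegree $(1,1)$. Differentiating in the direction $e_1$ shows that $F_0$ divides $\lambda q_1$. But $F_0$ is an irreducible cubic, because it is linear in $s$ and the $q_i$ have no common factor. Hence $\lambda=0$.
\end{proof}

We next pass to sums of cubes. These come from self-associated sets of points, for which see \cite{EP00}. On $\BC^{2n}$ or $\BZ^{2n}$ we use coordinatewise multiplication, with unit $\one$, and the functional
$$\tau(x)=\sum_{a=1}^{2n}\varepsilon_ax_a,\qquad \varepsilon_1=\dots=\varepsilon_n=1,\quad \varepsilon_{n+1}=\dots=\varepsilon_{2n}=-1.$$
A \emph{Lagrangian} is a direct summand $L$ of rank $n$ on which the form $\tau(xy)$ vanishes. If $\one\in L$, then $\tau(xyz)$ descends to $L/\langle\one\rangle$, and we write $F_L(x)=\tau(x^3)$. Every skew-symmetric $n\times n$ matrix $B$ annihilating $(1,\dots,1)$ gives such a Lagrangian
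$$L_B=\{(u+Bu,\,u-Bu):u\in\BC^n\}.$$

\begin{cor}\label{generic}
Let $n\geq136$ be divisible by $8$. Then $F_{L_B}$ is almost rigid for all $B$ in a non-empty Zariski open set of such matrices.
\end{cor}

\begin{proof}
Put $h=n/4-2\geq32$. Divide the $2n$ coordinates into eight blocks of size $h+2$, each having equally many signs of both kinds, and identify the blocks with each other. In one block, let $U$ be a complement of $\langle\one\rangle$ in $\ker\tau$. The form $q(u)=\tau(u^2)$ is non-degenerate on $U$. Since $\sum q_i=0$, the space
$$L=\big\{(s_i\one+\xi_i(v))_{i=1}^{8}: s\in\BC^8,\ v\in V\big\}$$
is a Lagrangian containing $\one$. We have $F_L=3F_0+G$, where $G$ is a cubic form in $v$ alone. The substitution $(s,v)\mapsto(t^{-2}s,tv)$ turns this into $3F_0+t^3G$, which is almost rigid for small $t$ by Proposition \ref{example}. So $F_L$ is almost rigid.

The Lagrangians containing $\one$ are the maximal isotropic subspaces of $\one^\perp/\langle\one\rangle$, so they form a variety with two irreducible components. Transposing the first two coordinates is a reflection, so it interchanges the components, and it preserves $\tau(x^3)$. Hence the almost rigid locus is open and dense in both components. The $L_B$ form a non-empty open subset of this variety, and the result follows.
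\end{proof}

Now let $I\subset P=\Sym(H)$ be any homogeneous ideal of finite codimension, and let $A=P/I$. A \emph{deformation} of $I$ is an ideal $J\subset P$ whose ideal of top degree forms is $I$. Fix a graded complement $C\cong A$ of $I$ in $P$. Then $P=J\oplus C$. The projection $\pi_J:P\to C$ does not raise degrees, and $\pi_J-\pi_I$ lowers them. For $f\in I_d$, let $\varphi_J(f)\in A_{d-1}$ be the part of $\pi_J(f)$ of degree $d-1$. It does not depend on $C$.

For $\lambda\in H^*$, the substitution $x\mapsto x+\lambda(x)$, $x\in H$, takes $J$ to another deformation, which we call a \emph{translate} of $J$. It replaces $\varphi_J$ by $\varphi_J-D_\lambda$, where $D_\lambda:I\to A$ is induced by the derivation of $P$ extending $\lambda$. Similarly, the substitution $x\mapsto c^{-1}x$ replaces $\varphi_J$ by $c\varphi_J$. The next lemma is standard deformation theory.

\begin{lem}\label{first-order}
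The map $\varphi_J$ lies in $\Hom_P(I,A)_{-1}$. If $\Hom_P(I,A)$ vanishes in degrees at most $-2$, then $\varphi_J$ determines $J$.
\end{lem}

\begin{proof}
Let $J\neq J'$ be deformations and put $\delta=\pi_J-\pi_{J'}$. Let $j\geq1$ be the largest integer such that $\delta$ lowers all degrees by at least $j$. As $\delta$ vanishes on $C$, its homogeneous part $\delta_j:I\to A$ of degree $-j$ is non-zero. For $x\in H$ and $f\in I_d$ we have
$$\delta(xf)=\pi_J(x\,\delta f)+\delta(x\,\pi_{J'}f).$$
The last term has degree at most $d-j$, so $\delta_j(xf)=x\,\delta_j(f)$. Taking $J'=I$ gives the first statement. If $\varphi_J=\varphi_{J'}$ then $j\geq2$, which gives the second.
\end{proof}

\begin{prop}\label{deformations}
For $1\leq i\leq r$, let $F_i$ be an almost rigid cubic form on a space $H_i$ of dimension $b_i$, with algebra $A^{(i)}$. Suppose there are a reduced commutative $k$-algebra $E_i$ of dimension $2b_i+2$ and linear maps $\iota:H_i\to E_i$ and $\tau:E_i\to k$ such that
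$$\tau(1)=\tau(\iota x)=\tau((\iota x)^2)=0,\qquad \tau((\iota x)^3)=F_i(x).$$
Let $I$ be the kernel of the map from $P=\Sym(\bigoplus H_i)$ to $A=\bigotimes A^{(i)}$. Then there is a linear map $c=(c_1,\dots,c_r):\Hom_P(I,A)_{-1}\to k^r$ with the following properties, for every deformation $J$ of $I$.
\begin{enumerate}
\item If $c(\varphi_J)=0$, then $J$ is a translate of $I$.
\item If $c_i(\varphi_J)\neq0$, then $P/J$ has a subalgebra isomorphic to $E_i$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with $r=1$ and drop the index. By Poincar\'e duality in $A$, the space $\Hom_P(I,A)_{-j}=\Hom_A(I/I^2,A)_{-j}$ is dual to $(I/I^2)_{3+j}$. Since $F$ is almost rigid, it vanishes for $j\geq2$ and has dimension at most $b+1$ for $j=1$.

Extend $\iota$ to a ring homomorphism $P\to E$ and let $J_E$ be its kernel. Suppose $f\in J_E$ has degree $d\leq3$ and top form $f_d$. The functional $\tau\iota$ vanishes in degrees at most $2$, so for all $g\in P_{3-d}$ we have
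$$0=\tau\iota(fg)=\tau\iota(f_dg)=\tfrac16\,(f_dg)F.$$
Thus $f_d\in I$. This is automatic for $d\geq4$. So all top forms of $J_E$ lie in $I$, while $\dim P/J_E\leq\dim E=\dim A$. It follows that $J_E$ is a deformation of $I$ and that $P/J_E\cong E$.

The map $\lambda\mapsto D_\lambda$ is injective, since $D_\lambda(x^4)=4\lambda(x)x^3$. The element $\varphi_{J_E}$ is not in its image. Otherwise $J_E$ would be a translate of $I$ by Lemma \ref{first-order}, although $E$ is reduced and $A$ is not. Counting dimensions, we get
$$\Hom_P(I,A)_{-1}=\{D_\lambda:\lambda\in H^*\}\oplus k\,\varphi_{J_E}.$$

For general $r$ write $A^{(i)}=P^{(i)}/I^{(i)}$. The ideals $I^{(i)}$ generate $I$, so restriction embeds $\Hom_P(I,A)$ in
$$\bigoplus_i\Big(\Hom_{P^{(i)}}(I^{(i)},A^{(i)})\otimes\bigotimes_{l\neq i}A^{(l)}\Big).$$
Hence $\Hom_P(I,A)$ vanishes in degrees at most $-2$, and an element of degree $-1$ restricts on $I^{(i)}$ to $D_{\lambda_i}+c_i\varphi_{J_{E_i}}$ for unique $\lambda_i$ and $c_i$. This defines $c$.

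Given $J$, put $c_i=c_i(\varphi_J)$. Let $J^{(i)}=I^{(i)}$ if $c_i=0$, and let $J^{(i)}$ be the image of $J_{E_i}$ under $x\mapsto c_i^{-1}x$ otherwise. The ideal $J'$ generated by the $J^{(i)}$ is a deformation of $I$, and $\varphi_J-\varphi_{J'}$ has the form $D_\lambda$. By Lemma \ref{first-order}, $J$ is a translate of $J'$. Since $P/J'=\bigotimes P^{(i)}/J^{(i)}$, both properties follow.
\end{proof}

We turn to manifolds. From now on $H$ is a finitely generated free abelian group. We call a symmetric trilinear form $\mu:H\times H\times H\to\BZ$ \emph{admissible} if
$$\mu(x,x,y)\equiv\mu(x,y,y)\pmod 2,\qquad \mu(x,x,x)\equiv0\pmod 6$$
for all $x,y$. We need the following case of Wall's classification \cite{Wa66}.

\begin{thm}\label{wall}
There is a closed oriented simply connected smooth spin $6$-manifold with torsion-free homology, $H^2=H$, $H^3=0$, $p_1=0$ and cup product form $\mu$ if and only if $\mu$ is admissible. It is unique up to diffeomorphism.
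\end{thm}

We denote this manifold by $M(H,\mu)$.

\begin{prop}\label{circle}
Let $n\geq2$ and let $L\subset\BZ^{2n}$ be a Lagrangian containing $\one$. Then $\mu_L(x,y,z)=\tau(xyz)$ is admissible on $L/\langle\one\rangle$, and $M(L/\langle\one\rangle,\mu_L)$ has a smooth circle action which is free outside $2n$ fixed points.
\end{prop}

\begin{proof}
Let $W_0$ be the boundary connected sum of $n$ copies of the non-trivial $D^3$-bundle over $S^2$. Its boundary is $X=\#_n(\CP^2\#\overline{\CP}{}^2)$. We identify $H^2(X)$ with $\BZ^{2n}$ so that the intersection form is $\tau(xy)$. Then $H^2(W_0)$ maps isomorphically onto a Lagrangian.

Any two Lagrangians differ by an isometry. Indeed, $x\mapsto\tau(x^2)$ modulo $2$ is a non-zero homomorphism on $\BZ^{2n}/L$. So we can choose a basis $f_1,\dots,f_n$ of a complement of $L$ in which only $f_1$ has odd square. After adding elements of $L$ to the $f_i$, their Gram matrix is $\mathrm{diag}(1,0,\dots,0)$. Together with the dual basis of $L$, this gives a normal form independent of $L$. By \cite{Wa64}, every isometry of $H^2(X)$ is induced by a diffeomorphism when $n\geq2$. We may therefore assume that $H^2(W_0)=L$.

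Attach $4$-handles to $W_0$ along the $2n-1$ spheres of the connected sum decomposition of $X$. We obtain a simply connected $5$-manifold $W$ with free $H_2$ and with $H^2(W)=L$. Its boundary consists of $2n$ copies of $\CP^2$, oriented according to the signs $\varepsilon_a$. Let $Y\to W$ be the principal circle bundle with Euler class $\one$. It is the Hopf bundle over each boundary component. Capping off $Y$ with $2n$ discs gives a closed manifold $M$ with a circle action of the required kind.

Since $\one$ is primitive in $L$, the manifold $M$ is simply connected, $H_2(M)$ is free and $H^2(M)=L/\langle\one\rangle$. So the homology of $M$ is torsion-free, and $\chi(M)=2n$ gives $H^3(M)=0$. The group $H^2(W;\BF_2)$ injects into $H^2(\partial W;\BF_2)$, so $w_2(W)$ is the reduction of $\one$. This class pulls back to zero on $Y$, hence $M$ is spin.

Finally $H^2_{S^1}(M)=H^2(W)=L$. Let $t$ be the generator of $H^2(BS^1)$ corresponding to $\one$. At the $a$-th fixed point, a class $x\in L$ restricts to $x_at$ and the equivariant $p_1$ restricts to $3t^2$. For a suitable orientation of $M$, the Euler class there is $\varepsilon_at^3$. The localization formula \cite{AB84} gives
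$$\langle xyz,[M]\rangle=\tau(xyz),\qquad \langle p_1x,[M]\rangle=3\tau(x\one)=0.$$
Now apply Theorem \ref{wall}.
\end{proof}

The last ingredient says that the action of a finite subgroup of the circle survives any sufficiently divisible change of the cubic form.

\begin{prop}\label{congruence}
Let $\mu_0$ and $\mu$ be admissible forms on $H$ with $\mu\equiv\mu_0\pmod{m^2}$. If $M(H,\mu_0)$ has a smooth circle action which is free outside a finite set, then $\BZ/m$ acts smoothly and effectively on $M(H,\mu)$.
\end{prop}

\begin{proof}
The form $\mu'=(\mu-\mu_0)/m$ is admissible. To see this, let $\ell$ be $2$ or $3$. If $\ell$ divides $m$, then $\mu'$ vanishes modulo $\ell$. If not, the required congruences modulo $\ell$ hold for $\mu'$ because they hold for $m\mu'$.

Let $b$ be the rank of $H$. Let $N$ be the boundary connected sum of $b$ copies of $S^2\times D^4$, and identify $H^2(N)$ with $H$. A \emph{core} of $X=M(H,\nu)$ is an embedding $N\to X$ inducing the identity of $H$. Cores exist by general position, as $X$ is simply connected and spin. They exist with either orientation, because $N\cong(\natural_b\,S^2\times D^3)\times[-1,1]$.

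Choose oppositely oriented cores in $X$ and in $X'=M(H,\mu')$. Remove their interiors and glue the boundaries to get a manifold $Y$. We check that $Y\cong M(H,\nu+\mu')$. Attaching $N\times[0,1]$ to $(X\sqcup X')\times[0,1]$ along the two cores gives a bordism $Z\simeq X\cup_NX'$ from $X\sqcup X'$ to $Y$. It is simply connected, and $H_2(X)\to H_2(Z)$ is an isomorphism, so $Z$ is spin. It is built on $X\sqcup X'$ with handles of index $1$ and $3$, hence on $Y$ with handles of index $6$ and $4$. Thus $Y$ is simply connected and spin, $H_2(Y)$ is free, and $H^2(Y)=H^2(Z)=H$. Also
$$\chi(Y)=2(2+2b)-2(1+b)=2+2b,$$
so $H^3(Y)=0$. The numbers $xyz$ and $p_1x$, for $x,y,z\in H$, add across the bordism. So Theorem \ref{wall} identifies $Y$. Note that a core of $X$ disjoint from the one we removed is still a core of $Y$.

Now take $X=M(H,\mu_0)$ with the action of $\BZ/m\subset S^1$. The quotient of the free part is a $6$-manifold and $N$ has a $2$-dimensional spine. By general position in the quotient, there is a core whose $m$ translates are disjoint. The translates are cores, since the action extends to the circle. Replace each of them by a copy of $X'\setminus\operatorname{int}N$, using the translates of one gluing map. The action extends smoothly by permuting these copies, and the resulting manifold is $M(H,\mu_0+m\mu')=M(H,\mu)$.
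\end{proof}

\section{Proof of the main theorem}

We first construct $M_K$. Let $\CO$ be the ring of integers of $K$, and let $\CO^\vee\supset\CO$ be its dual lattice for the trace form. Put
$$R=K^{136},\qquad \Lambda=(\CO\oplus\CO^\vee)^{68}\subset R,\qquad n=136[K:\BQ].$$
The unit $1\in R$ is a primitive element of $\Lambda$, so $H=\Lambda/\BZ1$ is free of rank $n-1$. Let $\Tr:R\to\BQ$ be the trace, and define $\tau(x,y)=\Tr x-\Tr y$ on $R\times R$. Given an alternating integral form $\omega$ on $H$, define $\BQ$-linear maps $B:R\to R$ and $\iota:R\to R\times R$ by
$$\Tr(u\cdot Bv)=\omega(u,v),\qquad \iota u=(u+Bu,\,u-Bu).$$
Then $\iota1=1$ and $\tau(\iota u\cdot\iota v)=2\omega(u,v)+2\omega(v,u)=0$. Hence
$$\mu(u,v,w)=\tau(\iota u\cdot\iota v\cdot\iota w)$$
is a rational trilinear form on $H$.

The coefficients of $\mu$ are rational polynomials in $\omega$ with no constant term. So there is a subgroup of finite index in the group of all $\omega$ on which $\omega$ is even and $\mu$ takes values in $6\BZ$. This subgroup is Zariski dense. Under an algebra isomorphism $R\otimes\BC\cong\BC^n$, the cubic form $F(u)=\mu(u,u,u)$ becomes $F_{L_B}$. By Corollary \ref{generic}, we can fix $\omega$ in the subgroup so that $F$ is almost rigid. The form $\mu$ is admissible, and we define
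$$M_K=M(H,\mu).$$

We now prove (1). Suppose every prime $p$ dividing $m$ splits completely in $K$. For each such $p$, choose an algebra isomorphism $K\otimes\BQ_p\cong\BQ_p^{[K:\BQ]}$ and apply it to every factor of $R$. This gives an algebra isomorphism $\rho_p:R\otimes\BQ_p\to\BQ_p^n$, which carries the trace form to the standard inner product. As $p$ is unramified, $\rho_p$ maps $\Lambda\otimes\BZ_p$ onto $\BZ_p^n$.

Give $\Lambda$ the basis formed from a basis of $\CO$ and the dual basis of $\CO^\vee$. The blocks of $\rho_p$ belonging to $\CO$ and to $\CO^\vee$ are inverse transposes of each other, so $\det\rho_p=1$. This is the reason for including $\CO^\vee$. Pass to bases of $\Lambda$ and $\BZ^n$ which have the same orientations as before and begin with the units. The matrix of $\rho_p$ is then block triangular, with diagonal blocks $1$ and an element of $SL_{n-1}(\BZ_p)$. The map $SL_{n-1}(\BZ)\to SL_{n-1}(\BZ/m^2)$ is onto. So by the Chinese remainder theorem there is an isomorphism of groups $\rho:\Lambda\to\BZ^n$ with
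$$\rho(1)=(1,\dots,1),\qquad \rho\equiv\rho_p \pmod{m^2\BZ_p}\quad\text{for all } p\mid m.$$

Define a matrix $B_0$ by $\langle\rho u,B_0\rho v\rangle=\omega(u,v)$. It is skew-symmetric, has even entries and annihilates $(1,\dots,1)$. The map
$$\iota_0:\Lambda\to\BZ^{2n},\qquad \iota_0u=(\rho u+B_0\rho u,\ \rho u-B_0\rho u)$$
is injective modulo every prime. For odd primes one sees this by adding the two components, and modulo $2$ it holds because $B_0$ is even. So the image $L$ of $\iota_0$ is a Lagrangian containing $\one$. Let $\mu_0$ be the form on $H$ corresponding to $\mu_L$.

We also have $\langle\rho_pu,\rho_pBv\rangle=\omega(u,v)$. Hence $\rho_pB$ maps $\Lambda$ into $\BZ_p^n$, and $\rho_pB\equiv B_0\rho\pmod{m^2\BZ_p}$. Since $\rho_p$ preserves products and traces, it follows that $\mu\equiv\mu_0\pmod{m^2}$. Propositions \ref{circle} and \ref{congruence} now give the required action of $\BZ/m$ on $M_K$.

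It remains to prove (2). Put $M=M_{K_1}\times\dots\times M_{K_r}$. The product of the actions in (1) gives the lower bound for $\rk_p(M)$. For the upper bound we discard finitely many primes, so that the following hold.
\begin{itemize}
\item $p$ is greater than $5$ and greater than $\chi(M)+1$.
\item $p$ is unramified in every $K_i$.
\item The cubic form $F_i$ of each $M_{K_i}$ is almost rigid modulo $p$.
\end{itemize}
Let $\CO_i$ be the ring of integers of $K_i$. After localizing at $p$, the lattice $\Lambda$ belonging to $K_i$ is a ring and is self-dual for the trace form. So $B$, $\iota$ and $\tau$ can be reduced modulo $p$. After choosing a splitting of $\Lambda\to H$, they satisfy the hypotheses of Proposition \ref{deformations} with
$$k=\BF_p,\qquad E_i=(\CO_i/p\CO_i)^{272}.$$
Since the $F_i$ are non-degenerate, the algebra $A=P/I$ of that proposition is $H^*(M;\BF_p)$ with its degrees halved, and $P=\Sym(H^2(M;\BF_p))$.

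Let an elementary abelian $p$-group $G$ act effectively on $M$. For $\gamma\in G$ we write $M^\gamma$ for the fixed set of $\gamma$.

\medskip
\textbf{Claim.} For each $\gamma\in G$ there are a deformation $J_\gamma$ of $I$ and an algebra isomorphism $P/J_\gamma\cong H^*(M^\gamma;\BF_p)$ taking $P_1$ into $H^0\oplus H^2$. They can be chosen so that $\gamma\mapsto\varphi_{J_\gamma}$ is a homomorphism.
\medskip

Granting this for the moment, consider the homomorphism
$$\theta:G\to\BF_p^r,\qquad \theta(\gamma)=c(\varphi_{J_\gamma}).$$

Suppose $\theta(\gamma)=0$. Then $J_\gamma$ is a translate of $I$. So there is an algebra isomorphism $A\cong H^*(M^\gamma;\BF_p)$ taking $A_1$ into $H^0\oplus H^2$. The elements of $A_1$ are nilpotent, so their images lie in $H^2$. Some product of $3r$ of them is non-zero, hence $H^{6r}(M^\gamma;\BF_p)\neq0$. By duality this group is $H_0(M,M\setminus M^\gamma;\BF_p)$, so $M^\gamma=M$ and $\gamma$ is trivial. Thus $\theta$ is injective.

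Suppose the $i$-th coordinate of $\theta(\gamma)$ is non-zero. Then $H^*(M^\gamma;\BF_p)$ contains $E_i$. As $E_i$ is reduced, it injects into $H^0(M^\gamma;\BF_p)$, which is a product of copies of $\BF_p$. Therefore $x^p=x$ for all $x\in\CO_i/p\CO_i$, and $p$ splits completely in $K_i$.

So $\theta$ embeds $G$ in the subspace of $\BF_p^r$ indexed by those $i$ for which $p$ splits completely in $K_i$. This proves (2).

\medskip
\textbf{Proof of the Claim.} We follow Puppe \cite{Pu78,Pu95}. All cohomology has coefficients in $\BF_p$. The integral cohomology of $M$ is free of total rank $\chi(M)<p-1$, so it has no automorphism of order $p$. Hence $G$ acts trivially on $H^*(M)$. Since $p$ does not divide $\chi(M)$, Smith theory shows that $G$ has a fixed point \cite[Chapter III]{Br72}. Thus no differential in the spectral sequence of the Borel construction hits the bottom row. As $H^1(M)=0$, the restriction $H^2_G(M)\to H^2(M)$ is onto.

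Choose a linear section of this restriction, and extend it to a ring homomorphism $P\to H^*_G(M)$, written $f\mapsto\tilde f$. Let $\{g\}$ be a homogeneous basis of the complement $C$ of $I$. By the Leray--Hirsch theorem, the $\tilde g$ form a basis of $H^*_G(M)$ over $H^*(BG)$. If $f\in I_d$, then $\tilde f$ restricts to zero on $M$, so
\begin{equation}\label{relation}
\tilde f=\sum_{\deg g<d}a_{f,g}\,\tilde g,\qquad a_{f,g}\in H^{2(d-\deg g)}(BG).
\end{equation}

Regard $\gamma$ as a homomorphism $\BZ/p\to G$, and let $\BZ/p$ act on $M$ through it. Write $H^*(B\BZ/p)=\BF_p[t,\sigma]/(\sigma^2)$ with $\deg t=2$ and $\deg\sigma=1$. For $a\in H^{2j}(BG)$, define $a(\gamma)\in\BF_p$ by $\gamma^*a=a(\gamma)t^j$. Let $J_\gamma$ be the kernel of the composite
$$P\longrightarrow H_G^*(M)\xrightarrow{\ \gamma^*\ }H^*_{\BZ/p}(M)\longrightarrow H^*_{\BZ/p}(M)/(\sigma,\,t-1).$$
By Leray--Hirsch again, $C$ maps isomorphically onto the last ring. By (\ref{relation}), $J_\gamma$ contains $f-\sum a_{f,g}(\gamma)g$ for each homogeneous $f\in I$. So $J_\gamma$ is a deformation of $I$, and
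$$\varphi_{J_\gamma}(f)=\sum_{\deg g=d-1}a_{f,g}(\gamma)\,g\qquad\text{for } f\in I_d.$$
The classes $a_{f,g}$ in this sum lie in $H^2(BG)$. That group is spanned by Bocksteins of classes of degree one, for which $a(\gamma)$ is linear in $\gamma$, and by products of two such classes, for which $a(\gamma)=0$. Hence $\gamma\mapsto\varphi_{J_\gamma}$ is a homomorphism.

Finally, by the localization theorem \cite[Chapter 3]{AP93}, the restriction
$$H^*_{\BZ/p}(M)\to H^*(M^\gamma)\otimes H^*(B\BZ/p)$$
becomes an isomorphism after inverting $t$. Dividing by $(\sigma,t-1)$ gives $P/J_\gamma\cong H^*(M^\gamma)$. An equivariant class of degree two restricts to $y_0t+y_1\sigma+y_2$ with $y_j\in H^j(M^\gamma)$, so its image is $y_0+y_2\in H^0\oplus H^2$. This completes the proof of the Claim and of Theorem \ref{main}. \qed

\end{document}
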